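\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Orb}{\mathsf{O}}
\newcommand{\CAT}{{\rm CAT}}

\title[Pseudo-Anosov monodromy via convexity]{A hyperbolic 5-manifold with pseudo-Anosov monodromy, via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martelli has constructed a pseudo-Anosov homeomorphism of a 4-manifold whose mapping torus is hyperbolic. We give a short self-contained proof of this theorem. By lifting the $A_4$ lattice to a parabolic cylinder we get a tessellation of an open subset of $\matR^5$ into convex polytopes, on which the monodromy acts linearly. The hyperbolic structure is read from this tessellation, with no lists of simplexes and no tables of face pairings.
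\end{abstract}

\maketitle

\section*{Introduction}
In this paper a compact manifold is called \emph{hyperbolic} when there is a complete hyperbolic metric of finite volume on its interior. The first hyperbolic 5-manifolds that fiber over the circle were found by Italiano, Martelli, and Migliorini \cite{IMM}. Martelli later extended the notion of pseudo-Anosov homeomorphism to all even dimensions, and proved the following \cite[Theorem 6]{M}.

\begin{teo} \label{main:teo}
Some hyperbolic 5-manifold $N$ admits a smooth fibration over the circle whose monodromy is isotopic to a pseudo-Anosov homeomorphism $\varphi$ of the fiber $F$.
\end{teo}

Our aim is to prove this theorem in a simpler way. The pair $(F,\varphi)$ is the same as in \cite{M}, and we also recover its description in \cite[Theorem 7]{M}: the stretch factor is the golden ratio, and the singular set is a square torus with cone angle $3\pi$ that passes through five points at infinity.

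\subsection*{Pseudo-Anosov homeomorphisms}
We recall the definition from \cite[Section 1.11]{M}. Given a compact manifold $F$ of even dimension, collapse every component of $\partial F$ to a \emph{point at infinity} and call $\bar F$ the resulting space. A homeomorphism $\varphi$ of $\bar F$ is \emph{pseudo-Anosov}, with \emph{stretch factor} $\lambda>1$, if the following hold.
\begin{enumerate}
\item The space $\bar F$ is a flat cone manifold \cite{Th, McM} whose strata have even dimension, and it is locally $\CAT(0)$ away from the points at infinity.
\item There are two orthogonal \emph{geodesic foliations} $\calF^u, \calF^s$ on $\bar F$. Each of them foliates every $2k$-stratum by totally geodesic $k$-manifolds; locally, the closure of a leaf is a union of leaves, and a leaf lies in the closure of finitely many others.
\item The map $\varphi$ preserves $\calF^u$ and $\calF^s$, and it multiplies the lengths in their leaves by $\lambda$ and $\lambda^{-1}$ respectively.
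\end{enumerate}
One gets back $F$ from $\bar F$ by replacing every point at infinity with its space of directions. The homeomorphism of $F$ induced by this blow-up is still denoted by $\varphi$.

\subsection*{Sketch of the proof of Theorem \ref{main:teo}}
The space $\bar F$ is a triple branched covering of $\matC^2/G$ for some crystallographic group $G$. The points at infinity come from a lattice $L\subset \matC^2$, and the monodromy comes from the linear map $\varphi(z,w) = (\lambda z, -\lambda^{-1}w)$. The difficulty lies in showing that the mapping torus is hyperbolic.

We work in the open subset of $\matR^5$
$$\Omega = \big\{(z,w,t) \in (\matC^2\setminus L)\times \matR \ \big|\ t > |z|^2\big\}.$$
Both $G$ and $\varphi$ act on $\Omega$ by affine maps, and the quotient is the mapping torus of $\varphi$ on $(\matC^2\setminus L)/G$. The lattice $L$ has a standard triangulation $\Delta$, and we let $h_n$ be the function that interpolates $|z|^2$ linearly on $\varphi^n(\Delta)$. The proof has three steps.
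\begin{enumerate}
\item The graphs of the functions $h_n$ are stacked in increasing order, and the regions between them split into convex polytopes that tessellate $\Omega$.
\item The boundary of each polytope is a triangulated 4-sphere, properly coloured with five colours, with two vertices of each colour. The only such sphere is the boundary of the cross-polytope.
\item A face of codimension two is adjacent to two polytopes if it is fixed by an involution in $G$, and to three polytopes otherwise.
\end{enumerate}
Dividing by $G$ and passing to the triple branched covering turns the valence 2 into 3. Since the regular ideal cross-polytope in $\matH^5$ has dihedral angles $2\pi/3$, we get a hyperbolic structure.

\subsection*{Comments and related work}

\subsubsection*{The original proof}
We take from \cite{M} the example, its description via the $A_4$ lattice with five labels on the vertices, the two triangulations of the rectified simplex, and the idea of placing a regular ideal cross-polytope between them. That polytope was used earlier by Ratcliffe and Tschantz \cite{RT}.

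In \cite[Sections 2 and 3]{M} the fiber is triangulated explicitly with 36 simplexes, and the action of $\varphi$ on them is computed by factoring $\varphi$ into two maps of finite order. A hyperbolic manifold is defined separately by a table of face pairings, the 80 codimension two faces of the cross-polytope are followed through the table, and the table is finally compared with $\varphi$. All these steps disappear here, because the polytopes lie in the mapping torus from the start, and the valences are computed in $\Omega$ by one count with two cases. We also do not need to recognise $\matC^2/G$ or the links of the points at infinity.

\subsubsection*{Other sources}
Lifting a point set to a paraboloid is a classical tool in the theory of Voronoi and Delaunay tessellations, see \cite{ES}. Mapping tori of surfaces were triangulated in layers by Floyd -- Hatcher \cite{FH} and Agol \cite{Ag}, and Gu\'eritaud \cite{Gue} obtained the layers as Delaunay tessellations along the diagonal flow. Parabolic cylinders give affine structures on torus bundles in dimension 3, see Goldman \cite{Go}. The triangulation $\Delta$ is the Coxeter -- Freudenthal one, see \cite{Fr, LP}.

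\subsubsection*{Further results}
The applications in \cite{M} to second homology and to the Flat Closing problem need additional arguments, which we do not revisit. Fibering hyperbolic 7-manifolds have recently been constructed by Guo \cite{Guo} with different methods.

\subsection*{Structure of the paper}
We build $F$ and $\varphi$ in Section \ref{pA:section} and tessellate $\Omega$ in Section \ref{tess:section}. The hyperbolic structure is constructed in Section \ref{hyp:section}. No result of \cite{M} is used in the proofs.

\section{The fiber and the monodromy} \label{pA:section}
We define here the flat cone manifold $\bar F$ and its pseudo-Anosov homeomorphism.

\subsection{A coloured lattice}
The coordinates of $\matR^5$ are indexed by $j \in \matZ/5\matZ$. We set
$$V = \Big\{x \in \matR^5 \ \Big|\ \sum x_j = 0\Big\}, \qquad L = V \cap \matZ^5, \qquad
\zeta = e^{\frac{2\pi i}5}, \qquad \lambda = \frac{1+\sqrt 5}2.$$
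The functions $z = \sum x_j\zeta^j$ and $w = \sum x_j \zeta^{2j}$ give a similarity $V \to \matC^2$, with inverse
\begin{equation} \label{inverse:eqn}
x_j = \tfrac 25\, {\rm Re}\big(z\zeta^{-j} + w\zeta^{-2j}\big).
\end{equation}
The linear maps $r(e_j) = e_{j+1}$, $s(e_j) = -e_{-j}$, and $\varphi = 1+r+r^{-1}$ preserve $V$ and $L$. They act on $V$ as
$$r(z,w) = (\zeta z, \zeta^2 w), \qquad s(z,w) = (-\bar z, -\bar w), \qquad
\varphi(z,w) = (\lambda z, -\lambda^{-1}w).$$
Thus $r$ and $s$ generate a dihedral group $D_{10}$ of ten isometries that commute with $\varphi$. On $V$ we have $1+r+\cdots+r^4=0$, which gives
\begin{equation} \label{phi:eqn}
(\varphi x)_j = -(x_{j+2}+x_{j+3}), \qquad (\varphi^{-1}x)_j = x_{j-1}+x_{j+1}.
\end{equation}
In particular $\varphi(L)=L$.

The \emph{colour} of a point $x\in L$ is $c(x) = \sum jx_j \in \matZ/5\matZ$. The maps $r$ and $s$ preserve the colours, and hence $\varphi$ multiplies them by 3. Let $\Lambda<L$ be the kernel of $c$. The crystallographic group
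$$G = \Lambda \rtimes D_{10}$$
acts on $V$, preserves $L$ and the colours, and is normalised by $\varphi$.

\subsection{The triangulation $\Delta$}
We cut $V$ along all the hyperplanes where some $x_j$ or some $x_j+x_{j+1}$ is an integer, and get a $G$-invariant tessellation $\Delta$.

\begin{lemma} \label{colour:lemma}
The tessellation $\Delta$ is a triangulation with vertex set $L$. The vertices of each simplex have distinct colours.
\end{lemma}
\begin{proof}
Write $x = \sum u_j(e_{j+1}-e_j)$. This identifies $V$ with $\matR^5/\matR(1,\ldots,1)$ and $L$ with the image of $\matZ^5$. Since $x_j = u_{j-1}-u_j$, we are cutting along all the hyperplanes $u_i-u_j \in \matZ$, so $\Delta$ is the Coxeter -- Freudenthal triangulation. Explicitly, by sorting the fractional parts of the $u_j$ we see that every chamber is a simplex, whose vertices are obtained from a point of $L$ by adding the vectors $e_{j+1}-e_j$ one at a time in some order. Each of these vectors has colour 1.
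\end{proof}

\subsection{The flat orbifold $\Orb$}
The isometry $s$ is the \emph{half-turn}, that is the rotation of angle $\pi$, around the plane $E = \{x_0 = x_1+x_4=0\}\subset V$. We consider the set
$$\Sigma = \bigcup_j \big(L + r^jE\big) = \bigcup_j \big\{x \in V\ \big|\ x_j \in \matZ,\ x_{j-1}+x_{j+1} \in \matZ\big\}.$$

\begin{lemma} \label{fixed:lemma}
The points with non-trivial stabiliser in $G$ are those of $\Sigma$. They form a $\varphi$-invariant subcomplex of $\Delta$. The stabiliser of a point in $\Sigma \setminus L$ is generated by a half-turn.
\end{lemma}
\begin{proof}
If $g\in G$ fixes $x$, it preserves the smallest simplex of $\Delta$ containing $x$, and it fixes this simplex pointwise by Lemma \ref{colour:lemma}. So the fixed set of $g$ is a subcomplex and contains some $v\in L$. The elements of $G$ that fix $v$ are the maps $y \mapsto v + d(y-v)$ with $d\in D_{10}$; they all lie in $G$ because $v-dv\in \Lambda$. Four of the non-trivial ones fix only $v$, and the other five are the half-turns around the planes $v+r^jE$. Two of these planes meet only at $v$. Finally, $\Sigma$ is $\varphi$-invariant since $\varphi$ normalises $G$.
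\end{proof}

The lattice $E\cap L$ has an orthogonal basis $a = e_1-e_4$, $b=e_2-e_3$, with
$$c(a) = 2, \qquad c(b)=-1, \qquad \varphi(a) = a+b, \qquad \varphi(b)=a.$$
Hence $L+E = \Lambda+E$, and $E\cap \Lambda$ has the orthogonal basis $a+2b$, $2a-b$. The image of $L+E$ in the 4-torus $\T = V/\Lambda$ is therefore a single square torus $T$. In the latter basis $\varphi$ acts on $T$ as $\left(\begin{smallmatrix} 1&1\\1&0 \end{smallmatrix}\right)$, and the five points $P_1,\ldots,P_5$ of $L/\Lambda$ are the multiples of $a=\big(\frac 15, \frac 25\big)$.

The image of $\Sigma$ in $\T$ consists of the five tori $r^jT$. By Lemma \ref{fixed:lemma} any two of them meet only at the points $P_i$, which are fixed by $D_{10}$. So $T$ embeds in the flat orbifold
$$\Orb = V/G = \T/D_{10}$$
as its singular set. The cone angle along $T\setminus\{P_i\}$ is $\pi$.

\subsection{The triple branched covering}
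To define $\bar F$ we need the following.

\begin{lemma} \label{H1:lemma}
The group $H_1(\Orb\setminus T, \matZ/3\matZ)$ has order 3 and is generated by a meridian of $T$.
\end{lemma}
\begin{proof}
We use coefficients in $\matZ[\frac 1{10}]$, so that taking $D_{10}$-coinvariants is an exact functor. Let $U\subset \T$ be the complement of the five tori. The group $D_{10}$ acts freely on $U$, and by transfer the coinvariants of $H_1(U)$ are $H_1(\Orb\setminus T)$. Consider the exact sequence
$$H_2(\T) \longrightarrow H_2(\T,U) \longrightarrow H_1(U) \longrightarrow H_1(\T).$$
The coinvariants of the two outer terms are free modules, since they are direct summands of these terms. They have rank zero: the $r$-invariant constant forms of degree 1 or 2 are spanned by $dz\wedge d\bar z$ and $dw \wedge d\bar w$, and $s$ changes the sign of both.

By duality $H_2(\T,U) \cong H^2(\T\setminus U)$ has a basis of five small discs, one normal to each torus. This basis is permuted transitively by $D_{10}$, with no signs because $s$ rotates the disc normal to $T$. Hence $H_1(\Orb\setminus T) = \matZ[\frac 1{10}]$ is generated by the image of the boundary of a disc, that is by twice a meridian. We conclude by reducing modulo 3.
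\end{proof}

The lemma furnishes a cyclic triple covering of $\Orb \setminus T$. We let $\bar F$ be its metric completion, a triple covering of $\Orb$ branched along $T$. Every point of $T$ has a single preimage, so we regard $T$ and the points $P_i$ as lying also in $\bar F$. The link of $P_i$ in $\bar F$ is a closed connected 3-manifold, a branched covering of $S^3/D_{10}$. By blowing up these five points we get a compact 4-manifold $F$ with interior
$$F^\circ = \bar F\setminus\{P_1,\ldots,P_5\}.$$

The map $\varphi$ descends to $\Orb$ and preserves $T$. The covering is defined by a characteristic subgroup of $\pi_1(\Orb\setminus T)$, so $\varphi$ lifts to $\bar F$. We fix any lift and keep the name $\varphi$.

\begin{prop} \label{pA:prop}
The homeomorphism $\varphi$ of $\bar F$ is pseudo-Anosov with stretch factor $\lambda$.
\end{prop}
\begin{proof}
The space $\bar F$ inherits from $\Orb$ the structure of a flat cone manifold. It is flat outside $T$, and along $T\setminus\{P_i\}$ it is locally the product of $\matR^2$ with a cone of angle $3\pi$. So $F^\circ$ is locally $\CAT(0)$. The volume of the link, divided by that of $S^3$, is $1$ outside $T$, is $\frac 32$ on $T\setminus\{P_i\}$, and is $\frac 3{10}$ at each $P_i$. These sets are thus the strata, and they have dimension 4, 2, and 0.

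The planes $\{w = {\rm const}\}$ and $\{z={\rm const}\}$ form two orthogonal $G$-invariant foliations of $V$. Every plane in $\Sigma$ is the product of a real line in the $z$-plane and one in the $w$-plane, so it meets each leaf in a line or not at all. We thus get two orthogonal geodesic foliations of $V$, stratified as $L \subset \Sigma\subset V$. They descend to $\Orb$ and lift to $\bar F$, and the local conditions on the closures of the leaves persist because the stabilisers and the covering are finite. The map $\varphi(z,w) = (\lambda z, -\lambda^{-1}w)$ acts on them as required.
\end{proof}

\section{A tessellation into convex polytopes} \label{tess:section}
In this section we work only in $V$ and in $V\times \matR$.

\subsection{The tessellations $\Pi_n$} \label{Pi:subsection}
Let $\Pi$ be the tessellation of $V$ cut by the \emph{walls} $x_j \in \matZ$. For every $n\in \matZ$ we set
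$$\Pi_n = \varphi^n(\Pi), \qquad \Delta_n = \varphi^n(\Delta).$$
These tessellations are $G$-invariant. Each $\Delta_n$ satisfies Lemma \ref{colour:lemma} and contains $\Sigma$ as a subcomplex. By \eqref{phi:eqn} the walls of $\Pi_{-1}$ and $\Pi_1$ are respectively
$$x_j+x_{j+1} \in \matZ, \qquad x_j+x_{j+2}\in \matZ.$$
It follows that $\Delta_n$ is cut by the walls of $\Pi_{n-1}$ and $\Pi_n$ together. In particular both $\Delta_n$ and $\Delta_{n+1}$ subdivide $\Pi_n$. By \eqref{inverse:eqn} a vector normal to a wall of $\Pi_n$ has $|w| = \lambda^{2n}|z|$, so \emph{distinct tessellations $\Pi_n$ have no wall in common}.

The 4-cells of $\Pi$ are integer translates of the polytopes $\{y \in [0,1]^5 \,|\, \sum y_j = k\}$. These are simplexes for $k=1,4$ and \emph{rectified simplexes} for $k=2,3$. A 3-cell separates two cells of consecutive types $k$ and $k+1$, and is a copy of $\{y\in [0,1]^4 \,|\, \sum y_j=k\}$. Therefore \emph{a 3-cell is either a tetrahedron adjacent to one rectified simplex, or an octahedron adjacent to two}. The cells of $\Pi$ that are simplexes, of any dimension, are not subdivided in $\Delta_0$ or $\Delta_1$, since they meet $L$ only at their vertices.

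\subsection{The rectified simplex} \label{R:subsection}
A change of coordinates $x = v \pm y$ with $v\in \matZ^5$ identifies any rectified simplex of $\Pi$ with
$$R = \Big\{y \in [0,1]^5 \ \Big|\ \sum y_j = 2\Big\},$$
and does not affect the equations of $\Delta_0$, $\Delta_1$, and $\Sigma$. The ten vertices of $R$ are the points $e_i+e_j$ with $i\neq j$. Their colours are $\pm(i+j)$ up to an additive constant, so each colour occurs twice.

The octahedral facets of $R$ are $y_j=0$, and by cyclic symmetry it is enough to look at $y_0=0$. The three equatorial squares of this octahedron are
\begin{gather*}
Q_0 = \{y_1+y_2 = y_3+y_4 = 1\}, \qquad Q_1 = \{y_1+y_3=y_2+y_4=1\}, \\
Q = \{y_1+y_4=y_2+y_3=1\}.
\end{gather*}
We see that $\Delta_0$ cuts the octahedron along $Q$ and $Q_0$, while $\Delta_1$ cuts it along $Q$ and $Q_1$. In other words, the \emph{middle square} $Q$ divides it into two \emph{pyramids}, and the two triangulations halve each pyramid using different diagonals of $Q$. In the interior of the octahedron the set $\Sigma$ coincides with $Q$.

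\subsection{The parabolic cylinder}
We now consider the quadratic form $q = |z|^2$ and the open set
$$\Omega = \big\{(x,t) \in (V\setminus L)\times \matR \ \big|\ t > q(x)\big\}.$$
We let $g\in G$ and $\varphi$ act on $V\times \matR$ by
\begin{equation} \label{action:eqn}
g(x,t) = \big(gx,\ t + q(gx)-q(x)\big), \qquad \varphi(x,t) = (\varphi x, \lambda^2 t).
\end{equation}
These maps are affine, because $q$ is $D_{10}$-invariant. They preserve the graph of $q$ and the set $\Omega$.

Let $h_n\colon V \to \matR$ be the function that equals $q$ on $L$ and is affine on every simplex of $\Delta_n$. Its graph over a simplex $\sigma$ of $\Delta_n$ is the simplex $\hat \sigma$ spanned by the points $(v,q(v))$, as $v$ varies among the vertices of $\sigma$. We say that $\hat\sigma$ is \emph{horizontal}. The graph of $h_n$ is $G$-invariant, and $\varphi$ sends it to the graph of $h_{n+1}$.

\begin{lemma} \label{limit:lemma}
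We have $h_n>q$ on $V\setminus L$. Uniformly on the compact subsets of $V\setminus L$, we have $h_n \to q$ as $n\to -\infty$ and $h_n \to +\infty$ as $n\to +\infty$.
\end{lemma}
\begin{proof}
The form $q$ is positive on $L\setminus\{0\}$, because $z(v)$ and $w(v)$ are Galois conjugates for every $v\in L$. If $x = \sum \mu_iv_i$ in barycentric coordinates on a simplex of $\Delta_0$, then
$$h_0(x)-q(x) = \sum_{i<j}\mu_i\mu_j\, q(v_i-v_j).$$
There are finitely many simplexes up to translation, so this function is bounded. If $\mu_0\geq \frac 15$ is the largest coordinate, the terms containing it add up to at least a positive constant times $1-\mu_0$. Hence $h_0(x)-q(x) \geq \varepsilon\, d(x,L)$ for some fixed $\varepsilon >0$. The identity
$$h_n - q = \lambda^{2n}\,(h_0-q)\circ \varphi^{-n}$$
now gives the first two assertions. For $n\geq 0$ we have $d(\varphi^{-n}x,L) \geq \lambda^{-n}d(x,L)$, so $h_n(x)-q(x) \geq \varepsilon \lambda^n d(x,L)$, and this gives the third.
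\end{proof}

\subsection{The blocks}
The functions $h_0$ and $h_1$ coincide on every cell of $\Pi$ that is a simplex. Above a rectified simplex $R$ of $\Pi$ we define the \emph{block}
$$B = \big\{(x,t) \ \big|\ x \in R,\ h_0(x) \leq t \leq h_1(x)\big\}.$$
The \emph{cross-polytope} $C\subset \matR^5$ is the convex hull of the ten points $\pm e_j$. Its proper faces are the simplexes spanned by the sets of vertices with no opposite pair.

\begin{prop} \label{block:prop}
We have $h_0\leq h_1$, and every block $B$ is a convex 5-dimensional polytope. Its boundary has a triangulation that consists of:
\begin{itemize}
\item the horizontal simplexes $\hat \sigma$, where $\sigma\subset R$ belongs to $\Delta_0$ or $\Delta_1$;
\item one 4-simplex above each pyramid, and one tetrahedron above each middle square, that we call \emph{vertical}.
\end{itemize}
This triangulation is isomorphic to $\partial C$.
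\end{prop}
\begin{proof}
The form $q=|z|^2$ is defined on the whole of $\matR^5$, and $q(v\pm y)-q(y)$ is an affine function of $y$. We have
$$q(e_j+e_{j+1}) = |1+\zeta|^2 = \lambda^2, \qquad q(e_j+e_{j+2}) = |1+\zeta^2|^2 = \lambda^{-2}.$$
After subtracting an affine function of $y$ from $t$ and dividing by $\lambda^2-\lambda^{-2}$, we may suppose that the vertices $e_j+e_{j+1}$ are lifted to height 1 and the vertices $e_j+e_{j+2}$ to height 0. Writing $\alpha_+ = \max\{\alpha,0\}$, we then have on $R$
\begin{equation} \label{h:eqn}
h_0 = \sum_j (y_j+y_{j+1}-1)_+, \qquad h_1 = 1 - \sum_j (y_j+y_{j+2}-1)_+.
\end{equation}
Indeed these expressions are affine on the simplexes of $\Delta_0$ and $\Delta_1$ respectively, and take the correct values at the vertices.

So $h_0$ is convex and $h_1$ is concave on $R$. The concave function $h_1-h_0$ vanishes at the vertices and is hence non-negative. It equals 1 at the centre of each middle square, where $y$ is a permutation of $\big(0,\frac 12,\frac 12,\frac 12,\frac 12\big)$. Therefore $B$ is a convex 5-dimensional polytope.

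By \eqref{h:eqn} the functions $h_0$ and $h_1$ bend along every hyperplane of the corresponding triangulation that crosses $R$. Thus the horizontal 4-simplexes are facets of $B$. The remaining facets lie above the octahedra, since $h_0=h_1$ on the tetrahedra. The part of $B$ above a pyramid is the convex hull of its five lifted vertices and has dimension 4, so it is a simplex. Hence each remaining facet splits into two vertical 4-simplexes, along the vertical tetrahedron above the middle square. All the other proper faces of these two simplexes are horizontal, because the apex of a pyramid and any three vertices of its base span a tetrahedron of $\Delta_0$ or $\Delta_1$. This gives the stated triangulation of $\partial B$.

Every edge of this triangulation is horizontal, so it joins vertices of distinct colours. By sending the two vertices of colour $j$ to $e_j$ and $-e_j$ we get a simplicial embedding $\partial B \hookrightarrow \partial C$. An embedding of a 4-sphere in a 4-sphere is surjective.
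\end{proof}

From now on the \emph{faces} of $B$ are the simplexes of this triangulation, together with $B$ itself. A \emph{block of level $n$} is the image of a block under $\varphi^n$. It lies above a rectified simplex of $\Pi_n$, between the graphs of $h_n$ and $h_{n+1}$.

\begin{prop} \label{tess:prop}
The blocks of all levels, with their vertices removed, form a locally finite face-to-face tessellation of $\Omega$, invariant under $G$ and $\varphi$.
\end{prop}
\begin{proof}
The invariance holds by construction. The sequence $h_n$ is non-decreasing by Proposition \ref{block:prop}, so by Lemma \ref{limit:lemma} the blocks without vertices form a locally finite cover of $\Omega$. We must show that a point $(x,t)\in \Omega$ lies in the interior of only one face.

If $h_n(x)<t<h_{n+1}(x)$ for some $n$, only the blocks of level $n$ contain the point. Moreover $x$ lies in the interior of a unique rectified simplex, pyramid, or middle square of $\Pi_n$, and this determines the face.

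Otherwise $t=h_n(x)$ for all $n$ in some interval of integers. The candidate faces are then the simplexes $\hat\sigma_n$ for these values of $n$, where $\sigma_n\in \Delta_n$ contains $x$ in its interior. But $h_n(x)=h_{n+1}(x)$ implies $\sigma_n = \sigma_{n+1}$. This is clear if $x$ lies in a simplex of $\Pi_n$; if it does not, $\hat\sigma_n$ and $\hat\sigma_{n+1}$ are faces of the same block with a common interior point.
\end{proof}

\subsection{Valences}
A \emph{ridge} is a 3-dimensional face of the tessellation, and its \emph{valence} is the number of blocks around it.

\begin{prop} \label{valence:prop}
The vertical ridges have valence 2, and the horizontal ridges have valence 3.
\end{prop}
\begin{proof}
A vertical ridge lies above the middle square of an octahedron of some $\Pi_n$. It belongs only to the two blocks of level $n$ above the adjacent rectified simplexes.

Let $\hat\sigma$ be a horizontal ridge. The tetrahedron $\sigma$ lies in a wall of exactly one $\Pi_n$, and after applying a power of $\varphi$ we may suppose that $n=0$. Then $\sigma$ belongs to no $\Delta_n$ other than $\Delta_0$ and $\Delta_1$, so $\hat\sigma$ can be a face only of blocks of level $-1$, $0$, or $1$.

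At level $0$ there is one such block for each rectified simplex of $\Pi$ that contains $\sigma$. At level 1 there is none if $\sigma\notin\Delta_1$. If $\sigma \in \Delta_1$ there is exactly one: since $\sigma$ is not in a wall of $\Pi_1$, it lies in a unique 4-cell of $\Pi_1$ and crosses its interior, and this cell is a rectified simplex because the simplexes are not subdivided. For the same reason, at level $-1$ there is one block if $\sigma\in\Delta_0$ and none otherwise. So the valence of $\hat\sigma$ is
$$\#\big\{\text{rectified simplexes of } \Pi \text{ containing } \sigma\big\} + \#\big\{n \in \{0,1\} \ \big|\ \sigma \in \Delta_n\big\}.$$
By Sections \ref{Pi:subsection} and \ref{R:subsection}, this sum is $1+2$ if $\sigma$ is a tetrahedron of $\Pi$, and $2+1$ if $\sigma$ lies in an octahedron.
\end{proof}

\section{The hyperbolic structure} \label{hyp:section}
Let $N$ be the mapping torus of $\varphi\colon F \to F$. Its interior $N^\circ$ is the quotient of
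$$X = F^\circ\times \matR$$
by the map $\Phi(p,\theta) = (\varphi(p),\theta-1)$. We now move the tessellation from $\Omega$ to $X$.

\subsection{The tessellation of the mapping torus} \label{X:subsection}
We define a coordinate $\theta$ on $\Omega$ by setting $t-q(x) = \lambda^{-2\theta}$. This identifies $\Omega$ with $(V\setminus L)\times\matR$, and the action \eqref{action:eqn} becomes
\begin{equation} \label{theta:eqn}
g(x,\theta) = (gx,\theta), \qquad \varphi(x,\theta) = (\varphi x,\theta-1).
\end{equation}
So $\Omega/G = (\Orb\setminus\{P_i\})\times \matR$, and we have two branched coverings
$$\Omega \longrightarrow \Omega/G \longleftarrow X.$$
The first has local degree 2 along $\hat\Sigma = \Omega\cap(\Sigma\times\matR)$, the second has local degree 3 above the image of $\hat\Sigma$, and they are unramified elsewhere.

\begin{prop} \label{X:prop}
The space $X$ is a piecewise linear manifold, with a $\Phi$-invariant tessellation into blocks without vertices where every ridge has valence 3. There are three $\Phi$-orbits of blocks.
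\end{prop}
\begin{proof}
Recall that $\Sigma$ is a 2-dimensional subcomplex of every $\Delta_n$, that it lies in the walls of every $\Pi_n$, and that it meets the interior of each octahedron in the middle square. Hence $\hat\Sigma$ is a union of faces, and the ridges in $\hat\Sigma$ are precisely the vertical ones.

An element of $G$ that preserves a proper face of a block fixes it pointwise, because it preserves the colours. An element that preserves a block is trivial, because it fixes its barycentre, which is not in $\hat\Sigma$. So the tessellation descends to $\Omega/G$ and lifts to $X$, and the lift is $\Phi$-invariant. The horizontal ridges keep valence 3, where the blocks are counted with multiplicity. The vertical ridges have valence 2 in $\Omega$, hence 1 in $\Omega/G$, and 3 in $X$.

The set $\Omega$ is open in $\matR^5$, and each non-trivial stabiliser in $G$ is generated by an affine involution that fixes a 3-space. So $X$ is locally the product of $\matR^3$ with the cone over a polygon, and is a piecewise linear manifold.

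Finally, $\Pi$ has two rectified simplexes modulo $L$, hence ten modulo $\Lambda$ and one modulo $G$. Each level thus contains one block in $\Omega/G$ and three in $X$.
\end{proof}

\subsection{The regular ideal cross-polytope}
In the Klein model of $\matH^5$ the polytope $C$ is ideal and has finite volume. The signed permutations of the coordinates act on it by isometries, and realise every affine isomorphism between two of its facets. The facet $\sum \varepsilon_jx_j=1$, with $\varepsilon_j=\pm 1$, has the Lorentzian normal $(\varepsilon_0,\ldots,\varepsilon_4;1)$. This vector has square norm $5-1=4$, and the normals of two adjacent facets have product $3-1=2$. So the dihedral angles of $C$ are $\arccos\big(-\frac 24\big) = \frac{2\pi}3$.

\begin{teo} \label{hyp:teo}
The manifold $N^\circ$ has a complete hyperbolic metric of finite volume, tessellated into three copies of $C$.
\end{teo}
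\begin{proof}
We identify each block $B$ with $C$ by coning the isomorphism $\partial B\to \partial C$ of Proposition \ref{block:prop} from the barycentres. This identification is unique up to the symmetries of $C$, so it equips each block of $X$ with a canonical hyperbolic metric. The gluings and $\Phi$ are affine on the faces, and hence they are isometries.

We show that the resulting metric on $X$ is hyperbolic near the interior of every $k$-face, by descending induction on $k$. This is clear for $k\geq 4$. It holds for $k=3$ because the total angle around a ridge is $3\cdot \frac{2\pi}3 = 2\pi$. If $k=2$ or $k=1$, the link of the face is a closed spherical manifold of dimension $4-k\geq 2$ by the induction hypothesis. It is homeomorphic to a sphere, since $X$ is a piecewise linear manifold. Being simply connected, it is isometric to the round sphere, as required.

The metric descends to $N^\circ$ and has volume $3\,{\rm Vol}(C)$. To prove that it is complete, we pick small disjoint horoballs at the ten vertices of $C$, permuted by its symmetries. They match along all the gluings. The depth inside these horoballs, extended by zero outside them, is then a proper 1-Lipschitz function on $N^\circ$.
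\end{proof}

\subsection{Proof of Theorem \ref{main:teo}}
By Proposition \ref{pA:prop} and Theorem \ref{hyp:teo}, we only have to check that the fibration of $N$ can be made smooth. We use the classical fact that every piecewise linear (PL) manifold of dimension at most 6 has a compatible smooth structure, which is unique up to isotopy \cite{Mu, Ce, HM}.

We first note that in Section \ref{X:subsection} the coordinate $\theta$ may be replaced by a PL one that also satisfies \eqref{theta:eqn}. Indeed the graphs of the functions $h_n+\lambda^{2n}$ are disjoint, $G$-invariant, and shifted by $\varphi$, and the regions between them fill $\Omega$. The region between the graphs with $n=0$ and $n=1$ is a union of prisms over the simplexes of a $G$-invariant common subdivision of $\Delta_0$ and $\Delta_1$. So it is $G$-equivariantly a PL product, and we extend this product structure via $\varphi$. Therefore the PL structure of $N^\circ$ used above is that of the mapping torus of the PL map $\varphi\colon F^\circ \to F^\circ$.

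The map $\varphi$ is affine on the simplexes of $\bar F$ that come from $\Delta$. By truncating them near the points $P_i$, we see that its blow-up is isotopic to a PL homeomorphism of $F$, and hence to a diffeomorphism. This makes $N$ a smooth bundle over the circle, with a smooth structure that is compatible with the PL structure of $N^\circ$. The hyperbolic structure is also compatible with it, since the identification of each block with $C$ is PL. The two smooth structures on $N^\circ$ are therefore diffeomorphic, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{Ag} \textsc{I. Agol}, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. \textbf{560} (2011), 1--17.

\bibitem{Ce} \textsc{J. Cerf}, ``Sur les diff\'eomorphismes de la sph\`ere de dimension trois ($\Gamma_4=0$)'', Lecture Notes in Math. \textbf{53}, Springer, 1968.

\bibitem{ES} \textsc{H. Edelsbrunner -- R. Seidel}, \emph{Voronoi diagrams and arrangements}, Discrete Comput. Geom. \textbf{1} (1986), 25--44.

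\bibitem{FH} \textsc{W. Floyd -- A. Hatcher}, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982), 263--282.

\bibitem{Fr} \textsc{H. Freudenthal}, \emph{Simplizialzerlegungen von beschr\"ankter Flachheit}, Ann. of Math. \textbf{43} (1942), 580--582.

\bibitem{Go} \textsc{W. Goldman}, \emph{Two examples of affine manifolds}, Pacific J. Math. \textbf{94} (1981), 327--330.

\bibitem{Gue} \textsc{F. Gu\'eritaud}, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016), 957--983.

\bibitem{Guo} \textsc{L. Guo}, \emph{Infinitely many commensurability classes of hyperbolic 7-manifolds that fiber over the circle}, {\tt arXiv:2611.30871}.

\bibitem{HM} \textsc{M. Hirsch -- B. Mazur}, ``Smoothings of piecewise linear manifolds'', Ann. of Math. Studies \textbf{80}, Princeton Univ. Press, 1974.

\bibitem{IMM} \textsc{G. Italiano -- B. Martelli -- M. Migliorini}, \emph{Hyperbolic 5-manifolds that fiber over $S^1$}, Invent. Math. \textbf{231} (2023), 1--38.

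\bibitem{LP} \textsc{T. Lam -- A. Postnikov}, \emph{Alcoved polytopes, I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem{M} \textsc{B. Martelli}, \emph{A 4-dimensional pseudo-Anosov homeomorphism}, {\tt arXiv:2511.10530}.

\bibitem{McM} \textsc{C. McMullen}, \emph{The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces}, Amer. J. Math. \textbf{139} (2017), 261--291.

\bibitem{Mu} \textsc{J. Munkres}, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. \textbf{72} (1960), 521--554.

\bibitem{RT} \textsc{J. Ratcliffe -- S. Tschantz}, \emph{Integral congruence two hyperbolic 5-manifolds}, Geom. Dedicata \textbf{107} (2004), 187--209.

\bibitem{Th} \textsc{W. Thurston}, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. \textbf{1} (1998), 511--549.

\end{thebibliography}

\end{document}
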